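\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\glid}{glid}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\def\bZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\one{\mathbf{1}}
\def\oR{\overline{R}_1}

\title{Finite groups are determined by their based glider representation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrard and van Roosmalen showed that a finite group $G$ is determined by the monoidal category of glider representations of the filtration $k\subseteq kG$. Over an algebraically closed field of characteristic prime to the group orders, we show that the multiplication table of the irreducible gliders already determines $G$. Hence, the reduced glider representation ring, with its standard basis, is a complete invariant of finite groups.

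We also compute the quotient of this ring by its nilradical for every finite group, and show that this quotient is not a complete invariant.
\end{abstract}

\maketitle

\section{Introduction}

The tensor product of representations forgets much about a finite group. The dihedral group $D_8$ and the quaternion group $Q_8$ have the same fusion rules, and nonisomorphic groups can even have monoidally equivalent representation categories \cite{EG}. The following example shows that marking a vector restores some of this information. Let $v$ be a general vector in the two-dimensional simple module of $D_8$ or $Q_8$. The module generated by $v\otimes v$ has a trivial summand for $D_8$, whose invariant form is symmetric, but not for $Q_8$, whose invariant form is alternating.

Cyclic modules with a marked generator are the irreducible \emph{glider representations} of length one of the filtration $k\subseteq kG$. Henrard and van Roosmalen constructed the monoidal category $\glid F(kG)$ of Noetherian gliders and proved that it determines $G$; more generally, they recover every finite-dimensional bialgebra in this way \cite[theorem 1.3 and \S9.2]{HvR}. Their proof extracts a fiber functor, and so depends on the morphisms of the category. They point out that no two groups are known which the associated rings fail to distinguish. The main such ring is the \emph{reduced glider representation ring} $\oR(G)$ of Caenepeel and Janssens \cite{CJ}, which was shown there to separate certain isocategorical groups.

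The irreducible gliders form a basis of $\oR(G)$ which is closed under multiplication. The resulting monoid $S(G)$ consists of the nonzero left-invariant spaces of functions $G\to k$, multiplied pointwise. An isomorphism of \emph{based} rings is a ring isomorphism matching the given bases. Our main result says that the reconstruction of a group needs no morphisms at all.

\begin{theorem}\label{main}
Let $G$ and $G'$ be finite groups, and let $k$ be an algebraically closed field whose characteristic does not divide $|G||G'|$. The following are equivalent:
\begin{enumerate}
\item $G\cong G'$,
\item the split Grothendieck rings of $\glid F(kG)$ and $\glid F(kG')$, based by the indecomposable objects, are isomorphic as based rings,
\item $\oR(G)\cong\oR(G')$ as based rings,
\item $S(G)\cong S(G')$ as abstract monoids.
\end{enumerate}
\end{theorem}

In (4), the isomorphism is not assumed to respect dimensions, inclusions, or any topology. It need not respect inclusions (example \ref{exotic}), but the next theorem shows that this only happens for groups with small character degrees.

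\begin{theorem}\label{rigid}
In the setting of theorem \ref{main}, assume that $G$ has a simple module of dimension at least three. Every monoid isomorphism $S(G)\to S(G')$ preserves inclusions. It induces a canonical bijection $\tau\colon G\to G'$, and $g\mapsto\tau(g)^m$ is a group isomorphism for some $m$ prime to $|G|$.
\end{theorem}

The exponent $m$ accounts for the action of the automorphisms of $k$ on $S(G)$. Theorem \ref{main} is specific to groups: based reduced rings do not determine finite-dimensional bialgebras, even as rings (example \ref{bialgebra}).

For the ring without its basis, we prove the following (see \S\ref{section:Ring}). The formula was obtained in \cite{CJ}, over $\mathbb{Q}$, for nilpotent groups of class two.

\begin{theorem}\label{ringintro}
For every finite group $G$ of order invertible in $k$, the quotient of $\oR(G)$ by its nilradical is isomorphic to $\prod_{H\leq G}\bZ[H^{\mathrm{ab}}]$. There are nonisomorphic groups of order $32$ for which these quotients are isomorphic.
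\end{theorem}

We do not decide whether the ring $\oR(G)$ without its basis determines $G$ in general, although it does so for abelian and for simple groups (corollary \ref{simple}). Nor do we treat other ground fields, for which the categorical theorem of \cite{HvR} remains available.

\subsection*{Structure of the paper}
In \S\ref{section:Prelim}, we describe $S(G)$ and reduce theorem \ref{main} to the implication (4)$\Rightarrow$(1). In \S\ref{section:Iso}, we construct $\tau$ and settle the groups with character degrees at most two. For the other groups, we recover the inclusion order in \S\ref{section:Order} and the group law in \S\ref{section:Group}. The underlying ring and the examples are discussed in \S\ref{section:Ring}.

\section{Preliminaries}\label{section:Prelim}

Throughout, groups are finite, $k$ is algebraically closed, and the group orders are invertible in $k$. We write $\widehat H=\Hom(H,k^\times)$. A property holds for \emph{generic} vectors if it holds on a nonempty Zariski open set. Primes never denote derived subgroups.

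\subsection{Gliders and spaces of functions}
We use the description of $\glid F(kG)$ in \cite[appendix A]{HvR}, with index set $\{-1,0\}$. An object is a pair $M_{-1}\subseteq M_0$ of finite-dimensional subspaces of a $kG$-module with $kG\,M_{-1}\subseteq M_0$. A morphism is a linear map $f\colon M_0\to N_0$ with $f(M_{-1})\subseteq N_{-1}$ and $f(gm)=gf(m)$ for $m\in M_{-1}$. Sums and tensor products are taken levelwise. Put $P_0=(0\subseteq k)$ and $P_{-1}=(k\subseteq kG)$. Each object is the sum of $(M_{-1}\subseteq kG\,M_{-1})$ and copies of $P_0$.

The \emph{irreducible} gliders of length one are the $(kv\subseteq kGv)$ with $v\neq0$. The ring $\oR(G)$ is their span in the split Grothendieck ring modulo $P_0$ (see \cite{CJ}).

Let $\OO$ be the algebra of functions $G\to k$, with $G$ acting by left translation, and let $S(G)$ be the set of its nonzero submodules. For $X,Y\in S(G)$, let $XY$ be the span of the pointwise products. This makes $S(G)$ a commutative monoid. Its identity $\one$ is the space of constants, and $X\OO=\OO$ for all $X$. For a vector $v$ in a module $M$, put
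\[V_v=\{x\mapsto\xi(xv)\mid\xi\in M^*\}\cong(kGv)^*.\]
We have $V_vV_w=V_{v\otimes w}$. Moreover, $V_w\subseteq V_v$ if and only if some $G$-map sends $v$ to $w$. Each $X\in S(G)$ equals $V_v$, where $v\in X^*$ is evaluation at the identity. Hence, $(kv\subseteq kGv)\mapsto V_v$ identifies $\oR(G)$ with $\bZ[S(G)]$ as a based ring.

\begin{proposition}\label{green}
In theorem \ref{main}, we have (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Leftrightarrow$(4).
\end{proposition}

\begin{proof}
Only (2)$\Rightarrow$(3) needs a proof. The object $M\otimes P_0$ is a sum of copies of $P_0$, and $M\otimes P_{-1}$ is a sum of $\dim M_{-1}$ copies of $P_{-1}$ and some copies of $P_0$. Thus, $P_0$ is the only basis element spanning an ideal, and $P_{-1}$ is the only other basis element which spans an ideal together with $P_0$. So, the based ring determines $P_0$, $P_{-1}$, and the function $\dim M_{-1}$. The irreducible gliders are the indecomposables with $\dim M_{-1}=1$.
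\end{proof}

For a simple module $W$, put $X(W)=\{w\in W\mid V_w\subseteq X\}$. The map $X\mapsto(X(W))_W$ identifies the submodule lattice of $\OO$ with the product of the subspace lattices of the simple modules, and
\begin{equation}\label{components}
V_v(W)=\{\beta(v)\mid\beta\in\Hom_G(M,W)\}.
\end{equation}
The simple submodules of $\OO$ are the $V_w$ with $0\neq w\in W$; we call these the \emph{atoms of type $W$}. An atom is \emph{linear} if it is one-dimensional; we identify it with the character spanning it. We say that $Y$ \emph{covers} $X$ if $X\subseteq Y$ and $Y/X$ is simple.

\subsection{Idempotents and residuals}
For $H\leq G$ and $\chi\in\widehat H$, put
\[E(H,\chi)=\{f\in\OO\mid f(xh)=\chi(h)f(x)\text{ for all }x\in G,\ h\in H\},\qquad e_H=E(H,1).\]
We have $E(H,\chi)E(K,\psi)=E(H\cap K,\chi\psi)$, and $V_v\subseteq E(H,\chi)$ if and only if $H$ acts on $v$ through $\chi$. The space $Xe_H$ is the direct sum of the restrictions of $X$ to the cosets $xH$. In particular,
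\begin{equation}\label{dimension}
\dim V_ve_H=[G:H]\dim kHv.
\end{equation}

Orthogonal complements are taken for the form $\sum_xf_1(x)f_2(x)$. Note that $e_H\cap e_H^\perp=0$, and that $V_w\subseteq e_H^\perp$ if $w\in W$ and $W^H=0$. The \emph{residual} of $X,Y\in S(G)$ is the submodule
\[(Y:X)=\{f\in\OO\mid fX\subseteq Y\}=(XY^\perp)^\perp.\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item Each $X\in S(G)$ contains a nowhere vanishing function. Hence, $\dim XY\geq\dim Y$.
\item The idempotents of $S(G)$ are the $e_H$. The units of the monoid $e_HS(G)$ are the $E(H,\chi)$.
\item $X\subseteq E(H,\chi)$ if and only if $Xe_H=E(H,\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions in $X$ have no common zero and $k$ is infinite, which gives (1). By (1), an idempotent is a unital subalgebra, so it consists of the functions constant on the blocks of a $G$-invariant partition. A unit $X$ of $e_HS(G)$ has dimension at most $[G:H]$. So, its restriction to $H$ is spanned by a character $\chi$, and $X=E(H,\chi)$. Statement (3) follows from \eqref{dimension}.
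\end{proof}

The \emph{stabilizer} $(X:X)$ is an idempotent; we write it as $e_{H_X}$. It is the largest idempotent $e$ with $eX=X$. For $X\neq\OO$, we have $H_{X^\perp}=H_X$ and $XX^\perp=e_{H_X}^\perp$.

\begin{definition}
An element $X$ is \emph{primitive} if $(X:X)=\one$. We say that $X$ is \emph{tight in} $Y$ if $(Y:X)=\one$.
\end{definition}

If $X$ is tight in $Y$, then $X\subseteq Y$ and both are primitive. If $\one\subseteq X$, then $(Y:X)\subseteq Y$. In particular, for an atom $Z\neq\one$, the element $\one+Z$ is either primitive or idempotent.

\begin{lemma}\label{genericprimitive}
For a generic vector $w$ in a simple module $W$, the atom $V_w$ is primitive.
\end{lemma}

\begin{proof}
If $V_we_H=V_w$ with $H\neq G$, then \eqref{dimension} shows that $W$ is induced from $kHw$. So, $kHw$ is a proper simple $kH$-submodule of $W$ of multiplicity one. There are only finitely many of these.
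\end{proof}

We use Kneser's theorem for pointwise products \cite[theorem 3.3]{MZ}: for nonzero subspaces $X,Y\subseteq k^n$, one has $\dim XY\geq\dim X+\dim Y-\dim(XY:XY)$.

\begin{lemma}\label{kneser}
Let $X$ be a sum of nonlinear atoms. If $X$ and $\one+X$ are primitive, then $X$ is tight in $\one+X$.
\end{lemma}

\begin{proof}
Assume that $P=(\one+X:X)$ is strictly larger than $\one$. Then $XP=\one+X$, so Kneser's theorem gives $P=\one+\chi$ with $\chi$ linear. As $\chi X$ contains no linear atom, $\chi X\subseteq X$. This contradicts the primitivity of $X$.
\end{proof}

\section{Isomorphisms of monoids}\label{section:Iso}

In this section and the next two, we fix a monoid isomorphism $\theta\colon S(G)\to S(G')$, with $G$ nontrivial. We start with the information carried by idempotents and units.

\subsection{A bijection between the groups}
By lemma \ref{basic}, there are an isomorphism $H\mapsto H'$ of subgroup lattices and isomorphisms $\widehat H\to\widehat{H'}\colon\chi\mapsto\chi'$, compatible with restriction, such that $\theta E(H,\chi)=E(H',\chi')$. Moreover, $H_{\theta X}=(H_X)'$ and
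\begin{equation}\label{eigen}
X\subseteq E(H,\chi)\iff\theta X\subseteq E(H',\chi').
\end{equation}

\begin{proposition}\label{tau}
There is a unique bijection $\tau\colon G\to G'$ with $\tau(H)=H'$ and $\chi'(\tau h)=\chi(h)$ for all $h\in H\leq G$ and $\chi\in\widehat H$. A subgroup $A$ is abelian if and only if $A'$ is, and then $\tau\colon A\to A'$ is an isomorphism. For all $x,y\in G$, we have $\tau(xy)\equiv\tau(x)\tau(y)$ modulo $[G',G']$.
\end{proposition}

\begin{proof}
A subgroup $A$ is abelian if and only if the elements of $\widehat A$ do not all restrict trivially to a common nontrivial subgroup. This property is preserved by $\theta$. For abelian $A$, dualizing $\widehat A\to\widehat{A'}$ gives an isomorphism $A\to A'$. These are compatible with inclusions, so they glue to a map $\tau$, whose inverse is obtained from $\theta^{-1}$. The formula $\chi'(\tau h)=\chi(h)$ follows by restricting to $\langle h\rangle$. For $H=G$, it gives the congruence.
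\end{proof}

\subsection{Groups with small character degrees}
A nonabelian group whose simple modules have dimension at most two has an abelian subgroup of index two or a center of index eight (\cite{Amitsur}, \cite[theorem 12.11]{Isaacs}). Recall that the dimensions over $k$ agree with those over $\mathbb{C}$.

\begin{proposition}\label{small}
If all simple $kG$-modules have dimension at most two, then $G\cong G'$.
\end{proposition}

\begin{proof}
The abelian case is part of proposition \ref{tau}. Suppose that $A\leq G$ is abelian of index two, and let $b\notin A$. Elements of $G'\setminus A'$ invert $[G',G']\subseteq A'$, so their squares only depend on their classes modulo $[G',G']$. Hence, $\tau((ab)^2)=\tau(ab)^2=(\tau(a)\tau(b))^2$ for $a\in A$. Since $(ab)^2=a\cdot bab^{-1}\cdot b^2$ and $\tau(b^2)=\tau(b)^2$, we find $\tau(bab^{-1})=\tau(b)\tau(a)\tau(b)^{-1}$. Thus, $ab^i\mapsto\tau(a)\tau(b)^i$ is an isomorphism.

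In the remaining case, the center $C$ has index eight and $G/C$ has no element of order four, so $G/C\cong(\bZ/2)^3$. As $\tau$ preserves commuting pairs and squares, $C'$ is the center of $G'$ and $G'/C'\cong(\bZ/2)^3$. In both groups, commutators are central of order at most two. Therefore, $\tau((xy)^2)=(\tau(x)\tau(y))^2$, and $(xy)^2=x^2y^2[x,y]$ gives $\tau([x,y])=[\tau x,\tau y]$. Let $x_1,x_2,x_3$ generate $G$ modulo $C$. The $\tau(x_i)$ generate $G'$ modulo $C'$, and $\tau\colon C\to C'$ matches their squares and commutators with those of the $x_i$. Hence, $G\cong G'$.
\end{proof}

\subsection{Residuals}
We now show that $\theta$ preserves residuals up to a twist. Write $X\preceq Y$ if $(Y:X)\neq0$, that is, if $XP\subseteq Y$ for some $P\in S(G)$.

\begin{lemma}\label{preorder}
\begin{enumerate}
\item $X\preceq Y$ if and only if $\theta X\preceq\theta Y$.
\item If $X\preceq Y$, then $\dim X\leq\dim Y$. If also $Y\preceq X$, then $Y=cX$ for a unit $c$ of $e_{H_X}S(G)$.
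\end{enumerate}
\end{lemma}

\begin{proof}
If $X\preceq Y$, then $XQ=\OO$ implies $YQ=\OO$, for all $Q\in S(G)$. Conversely, assume this implication, with $Y\neq\OO$. Taking $Q=Y^\perp$ gives $XY^\perp\neq\OO$, so $X\preceq Y$. As $\OO$ is the absorbing element, (1) follows.

The inequality in (2) is lemma \ref{basic}. If $XP\subseteq Y$ and $YQ\subseteq X$, then both inclusions are equalities and $PQ\subseteq e_{H_X}$. So, we can take $c=Pe_{H_X}$.
\end{proof}

Let $H\neq1$. An element $X=Xe_H$ is different from $\OO$ if and only if $X\preceq e_H^\perp$. Thus, $e_H^\perp$ is a $\preceq$-greatest element of $e_HS(G)\setminus\{\OO\}$, and lemma \ref{preorder} gives
\[\theta(e_H^\perp)=c_H\,e_{H'}^\perp\]
for a unit $c_H$ of $e_{H'}S(G')$. For such a unit $c$ and for $P=Pe_{H'}$, we have $(cP)^\perp=c^{-1}P^\perp$; in particular, $c_H$ is unique. Put $\gamma_H=c_Gc_H^{-1}$. This is a unit of $e_{H'}S(G')$, and $\gamma_G=\one$.

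\begin{proposition}\label{residual}
Let $X\preceq Y\neq\OO$. Put $H=H_{(Y:X)}$ and $K=H_Y$, so that $1\neq H\leq K$. Then
\[(\theta Y:\theta X)=\gamma_H\gamma_K^{-1}\,\theta(Y:X).\]
\end{proposition}

\begin{proof}
We first show that $\theta(Y^\perp)=c_K(\theta Y)^\perp$. Define $P$ by $\theta P=c_K(\theta Y)^\perp$. We have $\theta(YP)=c_Ke_{K'}^\perp$, so $YP=e_K^\perp\subseteq\one^\perp$ and $P\subseteq Y^\perp$. On the other hand, $YY^\perp=e_K^\perp$ gives $\theta Y\cdot c_K^{-1}\theta(Y^\perp)=e_{K'}^\perp$. Hence, $\theta(Y^\perp)\subseteq\theta P$, so $Y^\perp\preceq P$. Comparing dimensions, $P=Y^\perp$.

Applying this formula to $XY^\perp$ and then to $Y$ gives
\[\theta(Y:X)=c_H\bigl(c_K\,\theta X\,(\theta Y)^\perp\bigr)^\perp=c_Hc_K^{-1}(\theta Y:\theta X).\]
The element $\theta X(\theta Y)^\perp=c_K^{-1}\theta(XY^\perp)$ is stable under $e_{H'}$, and so is its complement $(\theta Y:\theta X)$. We may therefore divide by $c_Hc_K^{-1}$.
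\end{proof}

\begin{corollary}\label{tight}
$X$ is tight in $Y$ if and only if $\theta X$ is tight in $\theta Y$. If, in addition, $Y$ covers $X$, then $\theta Y$ covers $\theta X$.
\end{corollary}

\begin{proof}
The first statement is the case $H=K=G$, applied to $\theta$ and $\theta^{-1}$. If $\theta X\subseteq P\subseteq\theta Y$, then both inclusions are tight, so $X\subseteq\theta^{-1}P\subseteq Y$.
\end{proof}

Call a subgroup $H\neq1$ \emph{untwisted} if $\gamma_H=e_{H'}$. This holds if and only if $H'$ is untwisted for $\theta^{-1}$.

\begin{corollary}\label{covers}
Assume that $\one\subseteq\theta(\one+Z)$ for every atom $Z$. If $Y$ covers $X$ and all subgroups containing $H_X$ are untwisted, then $\theta X\subseteq\theta Y$.
\end{corollary}

\begin{proof}
We may assume $Y\neq\OO$. If $(Y:X)=(X:X)$, then proposition \ref{residual} shows that $(\theta Y:\theta X)$ is an idempotent, so it contains $\one$. Otherwise, choose an atom $Z$ in $(Y:X)$ but not in $(X:X)$. Then $Y=X(\one+Z)$, so $\theta Y=\theta X\,\theta(\one+Z)\supseteq\theta X$.
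\end{proof}

\section{Recovering the inclusion order}\label{section:Order}

In this section, $U$ is a simple $kG$-module of maximal dimension $d$, and we assume that $d\geq3$. By proposition \ref{small}, applied to $\theta^{-1}$, the group $G'$ also has a simple module of dimension at least three. Hence, all results apply to $\theta^{-1}$ as well. Our goal is to verify the hypotheses of corollary \ref{covers}.

\subsection{Generic covers}
Adding a generic atom of type $U$ provides a supply of tight inclusions.

\begin{lemma}\label{genericcover}
Let $X=\one+Z$ for an atom $Z\neq\one$, or let $X=\one+\chi_1+\chi_2$ for distinct nontrivial linear atoms $\chi_1,\chi_2$. For generic $u\in U$, the element $Y=X+V_u$ covers $X$, we have $(Y:X)=(X:X)$, and $\one+V_u$ is tight in $Y$.
\end{lemma}

\begin{proof}
We claim that a generic $u$ has the following properties:
\begin{enumerate}
\item[(a)] $V_u^2\not\subseteq Y$,
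\item[(b)] $V_zV_u\not\subseteq Y$ for each atom $V_z\neq\one$ of $X$ which is not of type $U$,
\item[(c)] $V_{z\wedge u}\not\subseteq Y$ if $X$ contains an atom $V_z$ of type $U$,
\item[(d)] $BX\not\subseteq Y$ for each atom $B\subseteq X$ with $BX\not\subseteq X$.
\end{enumerate}
Property (d) is generic, as such a $BX$ lies in at most one cover of $X$. By \eqref{components}, the failure of (a), (b), or (c) is a closed condition on $u\in U\setminus X(U)$. It suffices to show that none of them fails for all such $u$.

Suppose that (a) always fails. Let $D$ be the span of the tensors $u\otimes u$, so $\dim D\geq6$. Let $\beta\colon D\to W$ be a nonzero $G$-map to a simple module. Assume first that $W=U$, and write $X(U)=kz$, where possibly $z=0$. For generic $u$, we have $\beta(u\otimes u)\in kgz+ku$ for all $g\in G$. As $d\geq3$, this gives $\beta(u\otimes u)\in ku$. So, $\beta(u\otimes u)=\ell(u)u$ for an invariant linear form $\ell$, which must vanish. Hence, $W\not\cong U$. Then $W=\beta(D)\subseteq X(W)$, so $W$ is one of at most three one-dimensional modules. Each of these occurs at most once in $U\otimes U$, contradicting $\dim D\geq6$.

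Suppose that (b) always fails for $z\in W$. If $\beta\colon W\otimes U\to U$ is a $G$-map, then $\beta(z\otimes u)\in ku$ for all $u$. The corresponding map $W\to\End U$ thus sends the generator $z$ to a scalar, and is zero since $W$ is nontrivial. As $z\otimes U$ generates $W\otimes U$, every constituent of $W\otimes U$ is the type of an atom of $X$. This is impossible if $\dim W=1$, since then all atoms of $X$ are linear. Otherwise, $W\otimes U\cong k^\epsilon\oplus W^N$ with $\epsilon\leq1$, and counting dimensions gives $\epsilon=0$ and $N=d$. So, $\End W$ contains $k\oplus U^d$, contradicting the maximality of $d$.

Suppose that (c) always fails. As $z\wedge U$ generates $\bigwedge^2U$, all constituents of $\bigwedge^2U$ are trivial or isomorphic to $U$, and the trivial one occurs at most once. So, there is a nonzero $G$-map $\beta\colon\bigwedge^2U\to U$, and $\beta(z\wedge u)\in kz+ku$ for all $u$. Hence, $\beta(z\wedge u)=au+\ell(u)z$ for a scalar $a$ and a linear form $\ell$ with $\ell(z)=-a$. By equivariance,
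\[\beta(gz\wedge u)=au+\ell(g^{-1}u)\,gz.\]
If $gz\notin kz$, then $\beta(z\wedge gz)=-\beta(gz\wedge z)$ gives $\ell(gz)=-a$. If $gz=\zeta z$, then comparing the two formulas modulo $z$ gives $\zeta a=a$, and again $\ell(gz)=-a$. Thus, $\ell$ is constant on the spanning set $Gz$, so it is invariant and therefore zero. Then $a=0$ and $\beta=0$, a contradiction. This proves the claim.

Both residuals in the statement lie in $Y$. So, let $B\neq\one$ be an atom of $Y$. We have to show that $BV_u\not\subseteq Y$, and that $BX\subseteq Y$ implies $BX\subseteq X$. Note that $V_xV_y\supseteq V_{x\wedge y}$ for $x,y\in U$. For $B\subseteq X$, we use (b), (c), and (d). If $B\not\subseteq X$ and $X(U)=0$, then $B=V_u$ and we use (a) and (b). In the remaining case, $X=\one+V_z$ with $z\in U$, and $B=V_{u+tz}$. Here, $BX\supseteq V_{z\wedge u}$, while $BV_u$ contains $V_{z\wedge u}$ if $t\neq0$ and equals $V_u^2$ if $t=0$. We conclude by (a) and (c).
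\end{proof}

\begin{lemma}\label{twotransitive}
Let $e=e_K=\one+Z$ with $Z$ a nonlinear atom. For generic $u\in U$, the atom $Z$ is tight in $Z+V_u$, and $Z+V_u$ is tight in $e+V_u$.
\end{lemma}

\begin{proof}
As $Z$ contains a unit of the algebra $e$, we have $(Z:Z)\subseteq e$. Since $Ze=e$, the atom $Z$ is primitive. Put $n=[G:K]=1+\dim Z$, so that $3\leq n\leq d+1$.

By Frobenius reciprocity, a simple $kK$-module $L$ occurs at most $n\dim L/d$ times in $U$, and hence at most $\dim L$ times. So, $kKu=U$ for generic $u$, and $\dim V_ue=nd$. If $Z$ has type $U$, then $n=d+1$ and $nd>n+2d$. If not, then $U^K=0$, so $V_ue\subseteq e^\perp$ and $\dim(e+V_ue)=n+nd$. In both cases,
\[\dim(e+V_ue)>n+2d.\]

Suppose that $BZ\subseteq Z+V_u$ for an atom $B\neq\one$. As $Z$ is primitive, $V_u\subseteq Z+BZ$. Hence, $e+V_ue\subseteq e+Be\subseteq e+B+V_u$, which has dimension at most $n+2d$. This contradiction proves the first statement. In particular, $Z+V_u$ is primitive. So is $e+V_u$, by lemma \ref{genericcover}, and the second statement follows from lemma \ref{kneser}.
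\end{proof}

\subsection{Elements of length two}

\begin{proposition}\label{crux}
For every atom $Z_0$, we have $\one\subseteq\theta(\one+Z_0)$.
\end{proposition}

\begin{proof}
This is clear if $X_0=\one+Z_0$ is idempotent, so assume that it is not. Then $X_0$ is primitive.

For each $g\in G$, we choose an element $X_g\subseteq e_{\langle g\rangle}$ as in lemma \ref{genericcover}, which is either primitive or an idempotent as in lemma \ref{twotransitive}. If $e_{\langle g\rangle}$ contains a nonlinear atom $Z$, take $X_g=\one+Z$. Otherwise, $e_{\langle g\rangle}$ is spanned by a subgroup of $\widehat G$ of order $[G:\langle g\rangle]\geq d\geq3$. If this subgroup has an element $\chi$ of order at least three, take $X_g=\one+\chi$. If not, take $X_g=\one+\chi_1+\chi_2$, which is primitive because a character stabilizing it has order dividing both two and three.

Choose $u_1\in U$ generic, and then $u_2\in U$ generic with respect to $u_1$. Put $B_j=\one+V_{u_j}$. By lemma \ref{genericcover}, $B_1$ and $B_2$ are primitive and tight in their common cover $B_1+B_2$. By corollary \ref{tight}, $\theta(B_1+B_2)$ covers the distinct elements $\theta B_1$ and $\theta B_2$. So, $\theta B_1$ covers
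\[N=\theta B_1\cap\theta B_2.\]
By lemmas \ref{genericprimitive} and \ref{kneser}, $V_{u_1}$ is tight in $B_1$. Hence, $\theta B_1$ is not an atom and $N\neq0$.

Let $X$ be $X_0$ or one of the $X_g$, and put $Y_j=X+V_{u_j}$. As $d\geq3$, genericity gives $Y_1\neq Y_2$. Since $B_j$ is tight in $Y_j$, we have
\[N\subseteq I:=\theta Y_1\cap\theta Y_2.\]
We claim that $I\subseteq\theta X$. If $X$ is primitive, then it is tight in both $Y_j$. The $\theta Y_j$ are then distinct covers of $\theta X$, so $I=\theta X$.

Now let $X=e_K=\one+Z$ with $Z$ nonlinear, and put $e'=e_{K'}$. By \eqref{eigen}, $e'$ has exactly three nonzero submodules, so it has length two. By lemma \ref{twotransitive}, $\theta Z\subseteq I\cap e'$. As $Y_j$ is primitive and $(Y_j:e_K)=e_K$, proposition \ref{residual} gives $(\theta Y_j:e')=\gamma_K$. Thus, $\gamma_K\subseteq I$ and
\[\one\subseteq(\theta Y_j:I)\subseteq(\theta Y_j:\gamma_K)=e'.\]
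If $(\theta Y_j:I)=e'$ for some $j$, then $I\subseteq\gamma_K$. In that case, $\gamma_K$ meets $e'$ nontrivially, so $\gamma_K=e'$ and $I\subseteq e'$. Otherwise, $I$ is tight in both $\theta Y_j$. Then $\theta^{-1}I\subseteq Y_1\cap Y_2=e_K$, and \eqref{eigen} gives $I\subseteq e'$. This proves the claim.

By \eqref{eigen}, we now have $N\subseteq\theta X_g\subseteq e_{\langle\tau g\rangle}$ for every $g\in G$. Hence, $N=\one$, and $\one\subseteq\theta X_0$.
\end{proof}

\subsection{Removing the twists}

\begin{proposition}\label{untwisted}
Every nontrivial subgroup of $G$ is untwisted.
\end{proposition}

\begin{proof}
Let $H$ be a maximal counterexample, so $H\neq G$. Put $e=e_H$ and $e'=e_{H'}$.

There is a simple module $W$ with $\dim W/W^H\geq2$. Indeed, let $1\neq h\in H$. If $\chi(h)\neq1$ for some $\chi\in\widehat G$, then one of $U$ and $U\otimes\chi$ works. Otherwise, if there were no such $W$, the fixed space of $h$ in $kG$ would have codimension at most $\sum_{\dim W\geq2}\dim W<|G|/2$, which is false.

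For generic $w\in W$, the element $Y=e+V_w$ covers $e$, and every idempotent contained in $Y$ is contained in $e$. Moreover, $Ye\neq Y$. To see this, note that if $W^H\neq0$, then $\dim W<[G:H]$, so $[G:H]$ does not divide $\dim Y$. If $W^H=0$, then $Ye=Y$ would make $V_w=Y\cap e^\perp$ stable under $e$, contrary to lemma \ref{genericprimitive}.

It follows that $(Y:e)=e$, and that $H_X\supsetneq H$ whenever $\one\subseteq X\subseteq Y$ and $X\neq e$. Applying corollary \ref{covers} along a maximal chain from $\one$ to $Y$ through $\one+V_w$, we find $\one\subseteq\theta Y$. Proposition \ref{residual} gives $(\theta Y:e')=\gamma_H$. Hence, $\theta Y$ contains $J=\one+\gamma_H$, and $J\neq\gamma_H$ since $\gamma_H\neq e'$.

Let $J\subseteq P\subseteq\theta Y$. Then $(P:P)\subseteq(\theta Y:\gamma_H)=e'$. Equality would give $P\subseteq(\theta Y:e')=\gamma_H$, so $H_P\supsetneq H'$. Corollary \ref{covers} for $\theta^{-1}$, applied along a maximal chain from $J$ to $\theta Y$, now gives $\theta^{-1}J\subseteq Y$. As $\dim W/W^H\geq2$, there are two distinct choices of $Y$, so $\theta^{-1}J\subseteq e$. By \eqref{eigen}, $\gamma_H\subseteq J\subseteq e'$, a contradiction.
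\end{proof}

Combining corollary \ref{covers} with propositions \ref{crux} and \ref{untwisted} gives the main result of this section.

\begin{theorem}\label{order}
If $G$ has a simple module of dimension at least three, then $\theta$ and $\theta^{-1}$ preserve inclusions.
\end{theorem}

\section{Recovering the group}\label{section:Group}

In this section, we make no assumption on the character degrees, but we assume that $\theta$ and $\theta^{-1}$ preserve inclusions.

Two distinct atoms have the same type if and only if their sum contains a third atom. So, $\theta$ induces a bijection $W\mapsto W'$ between the simple modules, together with isomorphisms $F_W$ between the subspace lattices of $W$ and $W'$. By \eqref{eigen} and proposition \ref{tau},
\begin{equation}\label{eigenspaces}
F_W\bigl(\ker(g-\zeta)\bigr)=\ker(\tau(g)-\zeta)\qquad(g\in G,\ \zeta\in k).
\end{equation}
Hence, $\tau$ matches the kernels of the simple modules, and thus the normal subgroups. For a normal subgroup $M$, the map $\theta$ restricts to an isomorphism from $S(G/M)=\{X\subseteq e_M\}$ to $S(G'/M')$. By \eqref{eigenspaces}, the associated bijection is $gM\mapsto\tau(g)M'$.

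\subsection{Groups with a faithful simple module}

\begin{proposition}\label{faithful}
If $G$ has a faithful simple module $W$, then $g\mapsto\tau(g)^m$ is an isomorphism for some $m$ prime to $|G|$.
\end{proposition}

\begin{proof}
If $\dim W=1$, then $G$ is abelian and we take $m=1$. Next, suppose that $F_W$ is induced by a bijection $\varphi\colon W\to W'$ which is semilinear over an automorphism $\alpha$ of $k$. Choose $m$ such that $\alpha(\zeta)=\zeta^m$ for all $|G|$-th roots of unity. By \eqref{eigenspaces}, $\varphi g\varphi^{-1}=\tau(g)^m$ on the faithful module $W'$, which proves the statement. If $\dim W\geq3$, then such a $\varphi$ exists by the fundamental theorem of projective geometry \cite[theorem 2.26]{Artin}.

From now on, let $\dim W=2$; in particular, $\operatorname{char}k\neq2$. Assume first that $G$, and hence $G'$, has no abelian subgroup of index two. Then $\Sym^2W$ and $\Sym^2W'$ are simple, since an invariant line in either would give an invariant pair of lines in $W$ or $W'$. As $V_w^2=V_{w\otimes w}$, the collineation $F_{\Sym^2W}$ maps the conic of squares to the conic of squares, where it induces $F_W$. This collineation is semilinear, and a projective linear automorphism of a conic is induced by an element of $\mathrm{PGL}_2(k)$. So, $F_W$ is induced by a semilinear map.

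Finally, let $A\leq G$ be abelian of index two. It acts on a basis $b_1,b_2$ of $W$ by distinct characters $\psi_1,\psi_2$. Choose a basis of $W'$ in the lines $F_W(kb_i)$. By \eqref{eigenspaces}, $a$ and $\tau(a)$ have the same diagonal matrix for $a\in A$. All other elements of $G$ and $G'$ have the form $\zeta s_t$, where
\[s_t=\begin{pmatrix}0&t^{-1}\\t&0\end{pmatrix},\qquad s_t^2=1,\qquad s_{-t}=-s_t.\]
Define a permutation $f$ of $k^\times$ by $F_W(k(1,t))=k(1,f(t))$. As $\zeta s_t$ has eigenvalue $\zeta$ on $(1,t)$, we have $\tau(\zeta s_t)=\zeta s_{f(t)}$. Rescale the bases so that some $\zeta s_1$ lies in $G$ and $f(1)=1$. Let $\ell\geq2$ be the order of $\psi_2/\psi_1$. In both groups, the values of $t$ that occur form the group $\mu$ of $2\ell$-th roots of unity. So, $f$ permutes $\mu$, and $f(-t)=-f(t)$ on $\mu$.

We claim that $f$ is multiplicative on $\mu$. For $\ell=2$, this is now immediate. For $\ell\geq3$, the span of $b_1\otimes b_1$ and $b_2\otimes b_2$ is simple, with a complement consisting of one-dimensional modules. The only nonlinear atom in $V_{(1,s)}V_{(1,t)}$ is thus given by $b_1\otimes b_1+st\,b_2\otimes b_2$. The same holds for $G'$. Comparing the pairs $(s,t)$ and $(st,1)$ gives $f(s)f(t)=f(st)$.

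As $2\ell$ divides $|G|$, we have $f(t)=t^m$ on $\mu$ for some $m$ prime to $|G|$; in particular, $m$ is odd. The matrix of $\tau(g)^m$ is now obtained from that of $g$ by raising each nonzero entry to the power $m$. This operation is multiplicative on monomial matrices.
\end{proof}

\subsection{The general case}
Different quotients may require different exponents. A pigeonhole argument produces a common one.

\begin{theorem}\label{ordered}
If $\theta$ and $\theta^{-1}$ preserve inclusions, then $g\mapsto\tau(g)^m$ is an isomorphism $G\to G'$ for some $m$ prime to $|G|$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, and may assume that $G$ has no faithful simple module. Write the socle as a direct product of minimal normal subgroups. If these were the only minimal normal subgroups, then any simple module lying over a tensor product of nontrivial simple modules of the factors would be faithful. So, there is a further minimal normal subgroup $M$. It centralizes the socle and projects isomorphically onto some factor. Hence, $G$ has an elementary abelian normal $p$-subgroup $A\cong M\oplus M$, where $M$ is a simple $\mathbb{F}_pG$-module.

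Let $M_0,\dots,M_p\subseteq A$ be the kernels of the maps $(x,y)\mapsto ax+by$, for $[a:b]\in\mathbb{P}^1(\mathbb{F}_p)$. These normal subgroups intersect pairwise trivially. By induction, there are $m_i$ prime to $|G|$ such that $g\mapsto\tau(g)^{m_i}$ is a homomorphism modulo $M_i'$. Put $\sigma(g)=\tau(g)^{m_0}$ and write $m_i\equiv m_0r_i\pmod{|G|}$, with $r_0=1$. Then
\begin{equation}\label{local}
g\mapsto\sigma(g^{r_i})\text{ is a homomorphism modulo }M_i'.
\end{equation}

Fix $i$, and put $z(x)=x^{r_i-1}$. As $\sigma$ induces an isomorphism $G/A\to G'/A'$, the map $x\mapsto x^{r_i}$ is an automorphism of $G/A$. Applying it to $xyx^{-1}$ shows that $z(x)$ is central modulo $A$. It follows that $z$ is a homomorphism modulo $A$.

We next show that $z(x)$ centralizes $A$. Transport conjugation by $\sigma(x)$ to $A$ along the isomorphism $\sigma\colon A\to A'$. The resulting automorphism preserves $M\oplus0$, $0\oplus M$, and the diagonal, so it has the form $t_x\oplus t_x$. By \eqref{local}, $x$ acts on $A/M_i\cong M$ as $t_{x^{r_i}}$. The case $i=0$ shows that each $x$ acts on $M$ as $t_x$. Hence, $x$ and $x^{r_i}$ act on $M$ in the same way, as required.

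We now have $[z(x)^p,g]=[z(x),g]^p=1$ for all $g\in G$, and
\[z(xy)^p=z(x)^p\,z(y)^p\,c^{p(p-1)/2},\qquad c=[z(y),z(x)]\in A.\]
The last factor is trivial if $p$ is odd. Let $p=2$ and suppose that $c\neq1$. As conjugation only changes $z(x)$ and $z(y)$ by elements of $A$, the element $c$ is central in $G$. So, $M$ is a trivial module and $A$ is central. Then $g\mapsto[z(y),g]$ is a homomorphism to $A$, which kills the square $z(x)$. This contradicts $c\neq1$. Thus, for every $p$, the map $x\mapsto x^{p(r_i-1)}$ is a homomorphism from $G$ to its center.

The integers $j$ for which $x\mapsto x^j$ is a homomorphism from $G$ to its center form an ideal $q\bZ$, with $q$ dividing $|G|$. The $p+1$ classes $r_i-1$ in $\bZ/q$ are all killed by $p$, so $r_i\equiv r_j\pmod q$ for some $i\neq j$. Write $r_i\equiv sr_j\pmod{|G|}$. As $s\equiv1\pmod q$, the map $x\mapsto x^s$ is a homomorphism. By \eqref{local}, $g\mapsto\sigma(g^{r_i})$ is a homomorphism modulo both $M_i'$ and $M_j'$. Since $M_i'\cap M_j'=1$, we can take $m=m_i$.
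\end{proof}

\begin{proof}[Proof of theorems \ref{main} and \ref{rigid}]
Theorem \ref{rigid} follows from theorems \ref{order} and \ref{ordered}. Together with proposition \ref{small}, it gives (4)$\Rightarrow$(1) in theorem \ref{main}. The other implications are proposition \ref{green}.
\end{proof}

\section{The underlying ring}\label{section:Ring}

We now forget the basis of $\oR(G)$. The elements of $S(H)$ which are not primitive span an ideal of $\bZ[S(H)]$. We write $T(H)$ for the quotient; it has the primitive elements as a basis.

\subsection{A product decomposition}

\begin{theorem}\label{product}
Restriction of functions induces a ring isomorphism $\oR(G)\to\prod_{H\leq G}T(H)$. The quotient of $T(H)$ by its nilradical is $\bZ[\widehat H]\cong\bZ[H^{\mathrm{ab}}]$.
\end{theorem}

\begin{proof}
Restriction $S(G)\to S(H)$ is multiplicative, factors through $X\mapsto Xe_H$, and identifies $e_HS(G)$ with $S(H)$. Hence, the basis of $T(H)$ corresponds to the $X\in S(G)$ with $H_X=H$, and the basis of the product corresponds to $S(G)$. As $H_{Xe_H}\leq H\cap H_X$, the image of $X$ is the corresponding basis element plus terms in factors with $H\lneq H_X$. So, the map is unitriangular over the finite poset of subgroups, and hence bijective.

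Let $X\in S(H)$ with $\dim X\geq2$. We have $\dim X^{j+1}=\dim X^j$ for some $j$. For a nowhere vanishing $f\in X$, this gives $X^{j+1}=fX^j$, so $f^{-1}X\subseteq(X^j:X^j)$. Thus, $X^j=0$ in $T(H)$. These $X$ span a nil ideal whose quotient $\bZ[\widehat H]$ is reduced.
\end{proof}

\begin{corollary}\label{simple}
If $\oR(G)\cong\oR(G')$ as rings, then $G$ and $G'$ have equally many subgroups of each abelian isomorphism type. If $G$ is abelian or simple, then $G\cong G'$.
\end{corollary}

\begin{proof}
The rings $T(H)$ have no nontrivial idempotents, so they are determined by their product. By lemma \ref{genericprimitive}, $T(H)$ has finite rank if and only if $H$ is abelian. In that case, $T(H)$ determines $H$, because the torsion units of $\bZ[\widehat H]$ are $\pm\widehat H$ \cite{Higman}. Counting cyclic subgroups, $G$ and $G'$ have equally many elements of each order. The abelian case is now clear. A finite simple group is determined among all finite groups by its order and its set of element orders \cite{VGM}.
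\end{proof}

\subsection{Some examples and counterexamples}
The first example completes the proof of theorem \ref{ringintro}.

\begin{example}
For $r\in\{3,7\}$, let $G_r=\langle a,b\mid a^8=b^4=1,\ bab^{-1}=a^r\rangle$. Both groups have abelianization $C_2\times C_4$. In both, the maximal subgroups are
\[\langle a,b^2\rangle\cong C_8\times C_2,\qquad\langle a^2,b\rangle\cong C_4\rtimes C_4,\qquad\langle a^2,ab\rangle\cong C_4\rtimes C_4,\]
and any two of these meet in $\langle a^2,b^2\rangle\cong C_4\times C_2$. So, $G_3$ and $G_7$ have equally many proper subgroups of each isomorphism type. By theorem \ref{product}, the rings $\oR(G_3)$ and $\oR(G_7)$ agree modulo their nilradicals. However, $(a^ib)^2=a^{(1+r)i}b^2$ shows that $G_3$ contains six squares and $G_7$ only five.
\end{example}

\begin{example}\label{exotic}
Theorem \ref{order} needs a hypothesis on $G$. In $S(C_3)$, any two elements of dimension two have product $\OO$. Multiplying each of them by a fixed nontrivial character, and fixing all other elements, gives an automorphism which does not preserve inclusions.
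\end{example}

\begin{example}\label{bialgebra}
For a finite-dimensional bialgebra $B$, the irreducible gliders correspond as before to the spaces $V_v\subseteq B^*$, that is, to the annihilators of the proper left ideals. Let $C$ be a finite-dimensional algebra, and consider the coalgebra $k1\oplus kz\oplus C^*$ with $1$ and $z$ grouplike. It becomes a bialgebra with unit $1$ on putting $fg=\varepsilon(f)\varepsilon(g)z$ for $f,g\in kz\oplus C^*$. Its dual $B_C$ is isomorphic to $k\times k\times C$ as an algebra.

Each $X=V_v$ splits as $X_1\oplus X_+$, with $X_1\subseteq k1$ and $X_+\subseteq kz\oplus C^*$. We have $XY=X_1Y+XY_1+X_+Y_+$, where $X_+Y_+=kz$ if both factors are nonzero. Thus, the monoid of irreducible gliders of $B_C$ only depends on the lattice of left ideals of $C$. The algebra $k[x,y]/(x^2,y^2)$ and the exterior algebra on two generators have the same lattice: zero, the socle, a projective line of ideals, the radical, and the whole algebra. If $\operatorname{char}k\neq2$, then the two bialgebras are not isomorphic as rings, although their based reduced rings are isomorphic.
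\end{example}

\appendix
\section{Comparison to earlier works}

\subsubsection*{Glider representation rings}
The basis of $\oR(G)$, its parametrization by Grassmannians, the multiplicativity of induction and restriction, and the use of idempotents attached to subgroups are due to Caenepeel and Janssens \cite{CJ}. Section \ref{section:Prelim} restates some of this in terms of functions. They separate isocategorical groups using the quotient by the radical. Theorem \ref{ringintro} computes this quotient in general and shows the limits of that method. The objects $P_0$ and $P_{-1}$ in proposition \ref{green} are also the starting point of the reconstruction in \cite{HvR}.

\subsubsection*{Group codes}
The elements of $S(G)$ are group codes, and their product is the Schur product. The description of the idempotents in lemma \ref{basic} can be found in \cite[theorem 3.5]{BWZ}.

\subsubsection*{Power monoids}
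For abelian $G$, the monoid $S(G)$ is the monoid of nonempty subsets of $\widehat G$. Exceptional automorphisms as in example \ref{exotic} are known for small cyclic groups \cite{BLPS}. Rago \cite{Rago}, following work of Tringali, Wen, and Yan, determined the automorphisms of the submonoid of subsets containing the identity. The reduction to two-element sets in that literature is the model for our use of the elements $\one+Z$.

\subsubsection*{Faithful modules}
The argument with the socle in theorem \ref{ordered} is a classical part of Gasch\"utz's criterion for the existence of a faithful simple module.

\end{document}
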